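\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\aas}{a.a.s.\ }
\newcommand{\Step}[1]{\smallskip\noindent\underline{\emph{Step #1:}}\enskip}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Po}{Po}

\title{Consecutive cycle lengths at the Hamiltonicity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
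\maketitle

\begin{abstract}
Let $G$ have minimum degree at least $k$, and form $G_p$ by keeping its edges independently with probability $p\ge(\log k+\log\log k+\omega(1))/k$. Glebov, Naves and Sudakov showed that $G_p$ asymptotically almost surely has a cycle of length at least $k+1$. We prove that it has $k-1$ cycles whose lengths are consecutive integers or consecutive even integers. This number cannot be increased even for $p=1$. We also obtain the optimal probability in the critical window, and the asymptotically optimal number of lost lengths for all smaller $p$ with $pk\to\infty$.
\end{abstract}

\section{Introduction}

For a graph $G$ and $p\in[0,1]$, the random graph $G_p$ keeps each edge of $G$ independently with probability $p$. Throughout, $G$ and $p$ depend on a parameter $k$, and an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $k\to\infty$. The order of $G$ may be arbitrarily large in terms of $k$.

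When $G=K_{k+1}$, Koml\'os and Szemer\'edi~\cite{KSz} and Bollob\'as~\cite{Bol} proved that $G_p$ is \aas Hamiltonian once $pk-\log k-\log\log k\to\infty$. Cooper and Frieze~\cite{CF} and \L uczak~\cite{Luc} showed that it then has cycles of all lengths $3,\dots,k+1$.

For a general host of minimum degree $k$, research has concentrated on finding one long cycle. Krivelevich, Lee and Sudakov~\cite{KLS} and Riordan~\cite{Rio} found a cycle of length $(1-o(1))k$ when $pk\to\infty$, and Ehard and Joos~\cite{EJ} quantified the error term. Glebov, Naves and Sudakov~\cite{GNS} reached length $k+1$ at the Hamiltonicity threshold. Recently Christoph, M\"uyesser and Wigderson~\cite{CMW} extended the result of~\cite{KLS} to hosts of given average degree, and Hou and Yin~\cite{HY} treated such hosts in the supercritical regime.

In the host itself, minimum degree forces much more than one long cycle. Gao, Huo, Liu and Ma~\cite{GHLM}, confirming a conjecture of Liu and Ma~\cite{LM}, proved that minimum degree $k$ yields $k-1$ cycle lengths in an arithmetic progression of difference one or two. We show that so long a progression is already present at the Hamiltonicity threshold. Write $\cL(F)$ for the set of cycle lengths of a graph $F$. A \emph{run} is a set of consecutive integers or of consecutive even integers, and $\run(F)$ is the largest size of a run in $\cL(F)$.

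\begin{theorem}\label{thm:main}
If $G$ has minimum degree at least $k$ and $p\ge\frac{\log k+\log\log k+\omega(1)}{k}$, then \aas $\run(G_p)\ge k-1$. More precisely, \aas $\cL(G_p)$ contains $\{3,4,\dots,k+1\}$, or $\{4,6,\dots,2k\}$, or a run of size $k$.
\end{theorem}

Both $K_{k+1}$ and $K_{k,k}$ show that the number $k-1$ and the bound on $p$ are optimal. Each alternative gives a cycle of length at least $k+1$, which is the theorem of~\cite{GNS}; our proof does not use that theorem. For bipartite $G$ we get a cycle of length at least $2k$, as suggested in~\cite[Section~4]{GNS}. We also get cycles of all even lengths modulo $k-1$ and a cycle of length divisible by $k$. These are random versions of conjectures of Thomassen and of Dean; see~\cite{GHLM,LMZ} for the deterministic results.

Our second theorem covers the whole range $pk\to\infty$.

\begin{theorem}\label{thm:range}
Let $G$ have minimum degree at least $k$, let $p=c/k$ with $c=c(k)\to\infty$, and put $\lambda=kce^{-c}$.
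\begin{enumerate}[(i)]
\item If $\lambda\to\lambda_0\in[0,\infty)$, then for every fixed integer $i\ge0$,
\[
\Prob[\run(G_p)\ge k-1-i]\ge\Prob[\Po(\lambda_0)\le i]^2-o(1).
\]
\item If $\lambda\to\infty$, then \aas $\run(G_p)\ge k-(1+o(1))\lambda$.
\end{enumerate}
Both bounds are attained by $G=K_{k,k}$.
\end{theorem}

Thus for $c=\log k+\log\log k+x$, the least possible limiting probability of a run of size $k-1$ is $e^{-2e^{-x}}$. The loss in (ii) matches the loss that Frieze~\cite{Fri86} determined for the longest cycle in the complete host. The method also gives an asymptotic result for average degree.

\begin{theorem}\label{thm:avg}
If $G$ has average degree at least $2k$ and $pk\to\infty$, then \aas $\cL(G_p)$ contains $(1-o(1))k$ consecutive even integers.
\end{theorem}

This is tight for $K_{2k+1}$. The longest of these cycles has length at least $(2-o(1))k$, so Theorem~\ref{thm:avg} strengthens \cite[Theorem~1.1]{CMW} when the degree tends to infinity.

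Section~\ref{sec:prelim} lists the standard tools we need. The three theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:end} discusses what remains open.

\subsection{Notation}

We write $|H|$ and $e(H)$ for the numbers of vertices and edges of $H$, and $H\setminus X$ for the graph left after deleting a vertex set $X$. The number of edges between disjoint sets is $e(X,Y)$, and $N(X)$ is the external neighborhood of $X$. A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. An edge is \emph{tested} once we have revealed whether it lies in the random graph. We denote a Poisson variable of mean $\lambda$ by $\Po(\lambda)$. Logarithms are natural unless a base is shown, $k$ is always large, and inessential rounding is ignored.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

A binomial variable $X$ of mean $\mu$ satisfies the Chernoff bounds
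\begin{equation}\label{eq:ch}
\Prob[X\ge a]\le(e\mu/a)^a\quad(a>0),\qquad
\Prob[X\le a]\le e^{-\mu}(e\mu/a)^a\quad(0<a\le\mu).
\end{equation}
The union of $s$ independent copies of $G_{p/s}$ can be coupled to lie inside $G_p$. We call these copies \emph{rounds}.

\subsection{Search algorithms}

We run breadth-first search (BFS) and depth-first search (DFS) on $H_p$, testing an edge only when it leads from the current vertex to an undiscovered one. Fewer than $|H|$ tests succeed, which gives the following; compare~\cite{KS,Rio}.

\begin{proposition}\label{prop:search}
If $|H|\to\infty$, then \aas either search tests at most $2|H|/p$ edges. After DFS, every untested edge joins a vertex to one of its ancestors. After BFS with $H$ bipartite, every untested edge joins consecutive levels of one tree.
\end{proposition}

We combine BFS with a lemma of Bondy and Simonovits~\cite{BS}, in the form given by Verstra\"ete~\cite{Ver}.

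\begin{lemma}\label{lem:chord}
Let $C$ be a cycle with a chord, and let $(A,B)$ be a partition of its vertices into nonempty sets which is not a proper $2$-coloring. Then $C$ has a path from $A$ to $B$ of every length $1,\dots,|C|-1$.
\end{lemma}

\subsection{Extremal tools}

A graph of average degree $d\ge2$ has a cycle of length at least $d$, by the Erd\H{o}s--Gallai theorem~\cite{EG}. We also use the degree form of Szemer\'edi's regularity lemma~\cite{KSi}.

\begin{lemma}\label{lem:reg}
For every $\eps>0$ there is $M$ such that the following holds for every $d\in[0,1]$ and every large graph $H$. All but at most $\eps|H|$ vertices can be split into at most $M$ clusters of equal size $m\le\eps|H|$. After deleting at most $(d+\eps)|H|$ edges at each vertex, the clusters are independent, and any two of them form an $\eps$-regular pair of density $0$ or at least $d$.
\end{lemma}

The \emph{reduced graph} joins two clusters when this density is nonzero.

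\subsection{P\'osa's rotations}

If $v_0\dots v_\ell$ is a path and $v_iv_\ell$ is an edge, then $v_0\dots v_iv_\ell v_{\ell-1}\dots v_{i+1}$ is a \emph{rotation} of the path fixing $v_0$.

\begin{lemma}[P\'osa~\cite{Pos}]\label{lem:posa}
Fix one end of a path $P$, and let $X$ be the set of other ends of the paths obtained from $P$ by sequences of rotations. If all neighbors of $X$ lie on $P$, then $|N(X)|<2|X|$.
\end{lemma}

\section{Proof of the main results}\label{sec:proof}

Let $p=c/k$ with $c\to\infty$. By monotonicity we may assume $c\le2\log k$. Put
\[
t=c^{1/4},\qquad h=k/\sqrt c,\qquad q=p/t .
\]
Then $t\to\infty$, $t=o(h)$, $th=o(k)$ and $qh\to\infty$. Unless stated otherwise, a round is a copy of $G_q$. A fresh round \aas contains an edge from any given set of $\Omega(h)$ edges.

\begin{definition}
The \emph{defect} of a graph $H$ is $\df(H)=\sum_{v}\min\{h,\max\{0,k-\deg_H(v)\}\}$. We say that $H$ has \emph{small defect} if $\df(H)=O(th)$ and its minimum degree is at least $h/3$. Vertices of degree at most $k-h$ are \emph{exceptional}.
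\end{definition}

A graph of small defect has $O(t)$ exceptional vertices and $o(k)$ vertices of degree below $k$. Our first lemma says that a run of size $k$ appears unless $G$ contains something close to $K_{k+1}$ or $K_{k,k}$.

\begin{lemma}\label{lem:structure}
Let $G$ have minimum degree at least $k$, and suppose that $\Prob[\run(G_p)\ge k]$ is bounded away from $1$. Then, along a subsequence of values of $k$, the graph $G$ contains one of the following.
\begin{enumerate}[(I)]
\item A graph $H$ of small defect with $k+1\le|H|\le(1+o(1))k$.
\item A bipartite graph $H$ of small defect whose classes $V_1,V_2$ have sizes between $k$ and $(1+o(1))k$.
\item Disjoint sets $V_1,S,B$ and a subset $V_2\subseteq B$ such that, for a constant $\alpha>0$ and some $0\le j=o(k)$:
\begin{itemize}
\item $|V_1|=k-j$, $|S|=\lceil(1+\alpha)j\rceil$ and $|V_2|\le1.01k$;
\item each vertex of $V_1$ has at least $(1+\alpha)k$ neighbors in $V_2$;
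\item each vertex of $B$ has at least $k/3$ neighbors in $V_1$, and each vertex of $V_2$ has $(1-o(1))k$;
\item each vertex of $S$ has at least $h$ neighbors in $B$, and all but at most $3t$ of them have at least $k/3$.
\end{itemize}
\end{enumerate}
\end{lemma}

The second lemma handles these configurations.

\begin{lemma}\label{lem:extremal}
Suppose that $G$ contains one of (I)--(III). There is an integer random variable $X\ge0$ such that \aas $\cL(G_p)$ contains $\{3,\dots,k+1-X\}$ in case (I), and $\{4,6,\dots,2(k-X)\}$ in the other cases. If $\lambda\to\lambda_0<\infty$, then $\Prob[X\le i]\ge\Prob[\Po(\lambda_0)\le i]^2-o(1)$ for each fixed $i$. If $\lambda\to\infty$, then \aas $X\le(1+o(1))\lambda$.
\end{lemma}

These lemmas imply Theorem~\ref{thm:main}, in which $\lambda\to0$, and the bounds of Theorem~\ref{thm:range}. Indeed, if one of the probability estimates failed by a fixed amount along a subsequence, then Lemma~\ref{lem:structure} would apply to that subsequence, and Lemma~\ref{lem:extremal} would give a contradiction. The proof has six steps.

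\Step1 We pass to a subgraph of small defect which cannot be disconnected by deleting a few vertices and edges.

\Step2 We show that a dense pair supplies paths of many lengths, and that a graph without dense pairs already supplies a run of size $k$.

\Step3 We attach the remaining vertices to the dense pairs by a random forest in which the roots of different vertices are nearly independent.

\Step4 We use the forest to route a cycle through several pairs, so that their ranges of lengths add up.

\Step5 If no long run appears, the pairs must therefore have small total size. This yields Lemma~\ref{lem:structure} and Theorem~\ref{thm:avg}.

\Step6 We prove Lemma~\ref{lem:extremal} by rotations.

\smallskip
The idea of separating dense from sparse parts, and joining the dense parts, appears in~\cite{KLS,GNS} and, through Pokrovskiy's structure theorem~\cite{Pok}, in~\cite{CMW}. Steps 1, 3 and 4 do the joining while keeping control of both the parity of the cycle and the exact degrees.

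\subsection{Step 1: passing to a core}

A \emph{core} is a nonempty graph with minimum degree at least $h$ and defect at most $3th$, in which $e(S,S')\ge h/2$ for every vertex partition $S\cup X\cup S'$ with $S,S'\ne\emptyset$ and $|X|\le t$. It has at most $3t$ exceptional vertices. We find one by a minimality argument in the style of Mader's theorem on highly connected subgraphs.

\begin{lemma}\label{lem:core}
Every graph $G$ of minimum degree at least $k$ contains a core. Every graph of average degree at least $2k$ contains a core of average degree at least $(2-o(1))k$.
\end{lemma}

\begin{proof}
For an induced subgraph $H$ of $G$, put $b(H)=\sum_{v\in V(H)}\min\{h,\deg_G(v)-\deg_H(v)\}$. Then $b(H)\ge\df(H)$. Choose a smallest $H$ with $|H|>3t$ and $b(H)\le3th$; the graph $G$ is a candidate. Some vertex contributes less than $h$, so $|H|>k-h$. A vertex of degree below $h$ would contribute $h$, and deleting it would decrease $b$. Hence $H$ has minimum degree at least $h$.

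Suppose that a partition as above has $e(S,S')<h/2$. Then both $S\cup X$ and $S'\cup X$ have more than $h/2>3t$ vertices, and
\[
b(H[S\cup X])+b(H[S'\cup X])\le b(H)+2th+2e(S,S')\le6th .
\]
One of the two subgraphs contradicts minimality. So $H$ is a core.

For the second statement, first take a minimal nonempty subgraph $G$ with $e(G)\ge k|G|$. Every vertex set $S$ meets at least $k|S|$ edges of $G$. In particular the minimum degree is at least $k$, so we can construct $H$. Taking for $S$ the vertices of $H$ that lost fewer than $h$ neighbors gives $e(H)\ge k(|H|-3t)-3th=(1-o(1))k|H|$.
\end{proof}

\subsection{Step 2: dense pairs}

\begin{definition}
Let $0<\eps\le1/100$. An \emph{$\eps$-pair} in $G$ is a bipartite subgraph $Q$ with two sides of equal size $m$ and minimum degree at least $50\eps m$, in which any two sets of at least $\eps m$ vertices on opposite sides are joined by at least $\eps^3m^2$ edges. Its \emph{width} is $\wid(Q)=2(1-50\eps)m\ge m$. It is \emph{twisted} if $G$ has at least $\eps^3m^2$ edges inside its sides.
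\end{definition}

Whenever we speak of a pair or a family of pairs, we require that $\eps\ge\gamma$ and $\gamma k\le m\le k/\gamma$ for a constant $\gamma>0$ depending neither on $k$ nor on the pair. All estimates below are uniform once $\gamma$ is fixed.

A balanced bipartite graph with sides of size $\Theta(k)$, in which every vertex misses only $o(k)$ vertices on the other side, is an $\eps$-pair for every fixed $\eps\le1/100$. Regularity gives further examples.

\begin{observation}\label{obs:reg}
Apply Lemma~\ref{lem:reg} with parameters $\eps/4$ and $d=200\eps$, where $\eps\le1/200$. The clusters of an edge of the reduced graph contain an $\eps$-pair of width at least $2(1-51\eps)m$. The clusters of a triangle contain a twisted $\eps$-pair.
\end{observation}

\begin{proof}
For an edge, take its clusters as sides. For a triangle, take one cluster as one side, and half of each other cluster as the second side. In both cases, subsets of size at least $\eps m/2$ on opposite sides have density at least $60\eps$. So we can delete $\eps m/2$ vertices from each side, including all those of degree below $60\eps m$, and an $\eps$-pair remains. For a triangle, the edges between the two halves make it twisted.
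\end{proof}

Statements like the next one are familiar from the size-Ramsey theory of cycles~\cite{HKL}.

\begin{lemma}\label{lem:paths}
Let $Q$ be a pair, let $Z$ be a set of $o(k)$ vertices, and let $x,y$ be distinct vertices of $Q\setminus Z$. Suppose that $q'k\to\infty$.
\begin{enumerate}[(i)]
\item A.a.s.\ $(Q\setminus Z)_{q'}$ has an $x$--$y$ path of every length in $[5\log k,\wid(Q)]$ with the parity dictated by the sides of $x$ and $y$.
\item If $Q$ is twisted, then \aas $G_{q'}[V(Q)\setminus Z]$ has an $x$--$y$ path of every length in $[11\log k,\wid(Q)]$.
\item A.a.s.\ $\cL(G_{q'})$ contains all even integers in $[12\log k,\wid(Q)]$, and all integers in this interval if $Q$ is twisted.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\lceil\eps m\rceil$ and $g=\lceil\log_2a\rceil$. First test the edges avoiding $Z\cup\{x,y\}$, and work in the graph they form. With probability at least $1-4^me^{-q'\eps^3m^2}=1-o(1)$,
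\begin{equation}\label{eq:joined}
\text{any two sets of $a$ vertices on opposite sides are joined by an edge.}
\end{equation}
Choose disjoint sets $T_1,T_2,T_3$ with $10a$ vertices on each side, so that one side of $T_1$ lies in $N_Q(x)$ and one side of $T_2$ lies in $N_Q(y)$.

From $T_i$, repeatedly delete a set $X$ of at most $a$ vertices on one side that has fewer than $4|X|$ remaining neighbors in $T_i$. Suppose that some side loses at least $a$ vertices. At the first such moment, the vertices it has lost have fewer than $8a+a$ neighbors in $T_i$, contrary to~\eqref{eq:joined}. So we are left with a set $T_i'$ having more than $9a$ vertices on each side, in which every such $X$ has at least $4|X|$ neighbors.

Starting at any vertex of $T_i'$, we can now choose disjoint layers of sizes $1,2,4,\dots,2^g$, each in the neighborhood of the previous one. Thus the vertex reaches at least $a$ vertices by paths of length exactly $g$ in $T_i'$. By~\eqref{eq:joined}, vertices of $T_2'$ and $T_3'$ on opposite sides are joined by a path of length $2g+1$ in $T_2'\cup T_3'$.

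Again by~\eqref{eq:joined}, each side has $m-32a$ vertices outside $T_1\cup T_2\cup T_3$ with a neighbor in $T_3'$. Run DFS on these vertices until $a$ vertices on one side have left the stack. On the other side, fewer than $a$ have left the stack, and fewer than $a$ are undiscovered by~\eqref{eq:joined}. So the stack is a path $P$ with at least $2(m-34a)$ vertices.

Now test the edges at $x$ and $y$. A.a.s.\ $x$ has a neighbor in $T_1'$ and $y$ has a neighbor $y'\in T_2'$. There is a path of length $g+2$ from $x$ through $T_1'$ to one of the first $2a$ vertices of $P$. Follow $P$ for $i$ further steps, where $0\le i\le2(m-35a)$, and then step into $T_3'$. For all $i$ of one parity we arrive on the side opposite to $y'$, and can reach $y$ in $2g+2$ more steps. The total length is $3g+5+i$. Since $3g+5\le5\log k$, this proves (i).

For (ii), use three rounds of probability $q'/3$. In the first, find an edge $uv$ inside a side, avoiding $Z\cup\{x,y\}$. In the second, use (i) to join $x$ to $u$ by a path of length at most $5\log k+2$ avoiding $Z\cup\{v,y\}$. In the third, apply (i) to $v,y$ with this path added to $Z$. This gives the lengths of the other parity. For (iii), find an edge $xy$ of $Q$ in a separate round and apply (i) or (ii).
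\end{proof}

In the absence of pairs, we apply the BFS argument of~\cite{BS,Ver} to a long cycle found among the untested edges.

\begin{lemma}\label{lem:sparse}
For every $\eta\in(0,1)$ there are $\eps,\gamma>0$ with the following property. If $H$ has average degree at least $\eta k$ and contains no $\eps$-pair with $\gamma k\le m\le3k$, then \aas $\cL(H_p)$ contains $k$ consecutive even integers.
\end{lemma}

\begin{proof}
Put $d=\eta k/36$. By Lemma~\ref{lem:reg} and Observation~\ref{obs:reg}, we can choose $\eps,\gamma$ so that no set of at most $3k$ vertices of $H$ spans $d^2$ or more edges.

Pass to a spanning bipartite subgraph with at least $\eta k|H|/4$ edges, and run BFS. By Proposition~\ref{prop:search}, \aas at least $\eta k|H|/5$ edges remain untested. Each vertex lies in at most two pairs of consecutive levels. So the untested edges between some levels $L_i,L_{i+1}$ of one tree form a nonempty graph $H'$ with $e(H')\ge\eta k|H'|/10$. Run DFS on $H'_p$. A.a.s.\ at least $3d|H'|$ edges are still untested, and they contain a graph $H''$ of minimum degree at least $3d$.

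Let $v$ be a deepest vertex of the DFS forest whose subtree contains more than $d$ vertices of $H''$. Take $d$ proper descendants of $v$ in $H''$. Each has at most $d$ of its $H''$-neighbors below $v$, since these lie in the subtree of a single child of $v$. Each therefore has at least $2d$ neighbors on the path from $v$ to the root. By the first paragraph, they cannot all have $d$ neighbors among the first $2k+2$ vertices of that path. So some vertex has $d$ untested edges to ancestors at distance more than $2k+2$. A.a.s.\ two of these edges are present. We obtain a cycle $C\subseteq H'_p$ of length more than $2k+2$, with a chord.

Let $z\in L_{i-j}$ be the deepest common ancestor of $V(C)\cap L_i$ in the BFS tree. Let $A$ be the part of $V(C)\cap L_i$ in the subtree of one child of $z$, chosen so that $A\neq\emptyset$. It is a proper subset of $V(C)\cap L_i$. Lemma~\ref{lem:chord} gives paths of lengths $2,4,\dots,2k$ from $A$ to $V(C)\setminus A$. They end in $L_i\setminus A$, so each is closed into a cycle by a tree path of length $2j$ through $z$.
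\end{proof}

\subsection{Step 3: a random forest}

\begin{lemma}\label{lem:forest}
Let $G$ be a core, and let $U\subseteq V(G)$ be such that $G\setminus U$ is $(k/100)$-degenerate. There is a random forest in $G_q$ which contains $U$ and has exactly one vertex of $U$, the root, in each component, with the following properties. Write $\rho(v)$ for the root of $v$, and $\rho(v)=*$ if $v$ is not in the forest. For fixed $s$, uniformly over distinct vertices $v_1,\dots,v_s$:
\begin{enumerate}[(i)]
\item the joint law of $\rho(v_1),\dots,\rho(v_s)$ is within $o(1)$ of the product of their laws, in total variation;
\item \aas $\rho(v_1),\dots,\rho(v_s)$ are distinct vertices of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=V(G)\setminus U$. Order the non-exceptional vertices of $R$ so that each has at most $k/100$ later neighbors among them, and put the exceptional vertices of $R$ last. For $x\in R$, let $\Gamma(x)$ be the larger of two sets: its neighbors in $U$, and its earlier neighbors in $R$. Then $|\Gamma(x)|\ge h/3$, and $|\Gamma(x)|\ge k/3$ unless $x$ is exceptional. The stars from $x$ to $\Gamma(x)$ are edge-disjoint.

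Call $x$ \emph{open} if at least two edges of its star lie in $G_q$. The probability $\pi_x$ that $x$ is not open satisfies $\pi:=\max_x\pi_x=o(1)$. Give $x$ an ordered pair of distinct \emph{children}, chosen uniformly among its $G_q$-neighbors in $\Gamma(x)$ if $x$ is open, and uniformly in $\Gamma(x)$ otherwise. By symmetry, the children are uniform in $\Gamma(x)$ and independent of whether $x$ is open. Start the forest with $U$, and go through $R$ in order. If $x$ is open and has a child in the forest, join $x$ to its first such child.

Define an $R\times R$ matrix by $M(x,y)=1/|\Gamma(x)|$ if $y\in\Gamma(x)$, and $M(x,y)=0$ otherwise. Its entries are at most $3/h$, its row sums at most $1$, and its column sums at most $3/100+9t/h\le1/25$. Hence, for $i\ge1$,
\[
\|M^i(x,\cdot)\|_2^2\le\max_yM^i(x,y)\le(3/h)\,25^{1-i}.
\]
So $f_x=\sum_{i\ge0}2^iM^i(x,\cdot)$ differs from the unit vector at $x$ by $O(h^{-1/2})$ in Euclidean norm, and
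\begin{equation}\label{eq:meet}
\sum_{z\in R}f_x(z)f_y(z)=O(h^{-1/2})\qquad\text{for }x\ne y .
\end{equation}

For (i) we may assume that all $v_i$ lie in $R$. Take $s$ independent copies of the random choices. Let $D_i$ be the set of vertices of $R$ reachable from $v_i$ along children in copy $i$, including $v_i$ itself. A union bound over paths gives $\Prob[z\in D_i]\le f_{v_i}(z)$, so by~\eqref{eq:meet} the sets $D_i$ are \aas disjoint. Form a new copy by taking the choices at $x$ from the first copy $i$ with $x\in D_i$, or from copy $1$ if there is none. Whether $x\in D_i$ depends only on later vertices, so the new copy has the correct distribution. When the $D_i$ are disjoint, it gives each $v_i$ the same value of $\rho$ as copy $i$. This proves (i).

Next we show that $\Prob[\rho(v)=*]=o(1)$ for $v\in R$, using a weighted second moment as in~\cite{Lyo}. Given the children, walk from $v$ by repeatedly moving to one of the two children according to a fair coin, until $U$ is reached. Let $Y$ be the average over the coins of
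\[
\prod_{x\in R\text{ on the walk}}\frac{\mathbf 1[x\text{ is open}]}{1-\pi_x}.
\]
If $Y>0$, then $v$ is in the forest. We have $\E Y=1$ and $\E Y^2\le\E(1-\pi)^{-J}$, where $J$ counts the common vertices in $R$ of two walks with the same children and independent coins. At a common vertex, the walks separate with probability $1/2$. After that, always advance the walk standing at the later vertex of $R$. Until they meet again, each move uses unexamined children, so they behave as independent walks governed by $M$. By~\eqref{eq:meet} they meet again in $R$ with probability $o(1)$. Thus $\Prob[J>i]\le(2/3)^i$ for all $i$, so $\E Y^2=1+o(1)$. Chebyshev's inequality gives $Y>0$ a.a.s.

Finally, suppose that $v\in R$ is in the forest. The last vertex $x\in R$ on its path to the root has $\Gamma(x)\subseteq U$, and is determined without examining the children of any vertex with this property. The root is the first child of $x$. Hence $\Prob[\rho(v)=u]\le3/h$ for each $u\in U$. Together with (i), this proves (ii).
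\end{proof}

\subsection{Step 4: linking the pairs}

\begin{lemma}\label{lem:link}
Let $G$ be a core containing a nonempty family of vertex-disjoint pairs of total width $\sigma$. Then \aas $\cL(G_p)$ contains $\min\{k,\sigma/2-o(k)\}$ consecutive even integers. If one of the pairs is twisted, then \aas $\run(G_p)\ge\min\{k,\sigma-o(k)\}$.
\end{lemma}

\begin{proof}
Greedily add disjoint pairs with the parameters given by Lemma~\ref{lem:sparse} for $\eta=1/100$. Call the resulting pairs $Q_1,\dots,Q_N$, and let $U$ be their vertex set. We may assume that $G\setminus U$ is $(k/100)$-degenerate, since otherwise Lemma~\ref{lem:sparse} finishes the proof. By Lemma~\ref{lem:paths}(iii) we may assume $N\ge2$.

We describe an attempt that uses a bounded number of rounds and succeeds with probability bounded away from zero. This suffices, because $G_p$ contains $t\to\infty$ independent rounds.

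Fix a constant $r\ge2$ such that every pair has width at least $3k/r$. Put $K=32r^2$ and $\beta=1/(2K)$. Choose a constant $D$ with $\Prob[\Bin(D-K,\beta^2)<K]<1/10$, and put $\beta'=1/(4r^2D)$.

Let $\rho$ be as in Lemma~\ref{lem:forest}. If $\Prob[\rho(v)\in Q_i]\ge\beta$ for some $i$, give $v$ one such $i$ as its \emph{label}. The set $\Lambda_i$ of vertices with label $i$ is deterministic and contains $V(Q_i)$. Call distinct $i,j$ \emph{linked} if more than $\beta'h$ edges between $\Lambda_i$ and $\Lambda_j$ survive the deletion of any $6r$ vertices.

Once the forest is revealed, the \emph{territory} of $Q_i$ is the union of $Q_i$ and the trees rooted in it. Territories are disjoint bipartite graphs. Each has a $2$-coloring extending the sides of $Q_i$, whose colors we are free to swap.

\smallskip\noindent\emph{Case 1: the graph of links contains a tree $T$ on $\min\{r,N\}$ vertices.}
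Using one round per edge, we \aas find a matching with three edges between $\Lambda_i$ and $\Lambda_j$ for each $ij\in E(T)$. Now reveal the forest in a new round. With probability at least $\beta^{6r}-o(1)$, the ends of the matching have distinct roots, each in the pair named by its label. Extending the matching edges to the roots gives disjoint paths which meet $U$ only at their ends.

Swap colors along $T$ so that, for each $ij\in E(T)$, at least two of the three paths are properly colored, and keep two such paths. Arrange the kept paths along an Euler tour of $T$ with doubled edges. To form a cycle, it remains to join consecutive ends inside the pairs. Make these joins one at a time by Lemma~\ref{lem:paths}(i), each in a fresh round and avoiding the other ends and the earlier joins. In each pair, give all joins but the last a length $O(\log k)$, and let the length of the last one vary.

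The resulting cycles are properly colored. Their lengths include $\frac12\sum_{i\in T}\wid(Q_i)-O(\log k)$ consecutive even integers. This exceeds $k$ if $N>r$. If $N\le r$, all pairs are used, and the number is at least $\sigma/2-o(k)$. If in addition some pair is twisted, Lemma~\ref{lem:paths}(ii) lets its last join take both parities, and we get $\sigma-o(k)$ consecutive integers.

\smallskip\noindent\emph{Case 2: there is no such tree.}
Then the graph of links has at least two components, each with fewer than $r$ vertices. For a component $I$, let $\Lambda_I=\bigcup_{i\in I}\Lambda_i$. We seek a matching of $rD$ edges leaving $\Lambda_I$ in which no two outer ends carry the same label. Unlabelled outer ends are allowed.

Suppose that fewer edges have been chosen so far. For each $i\in I$ and each outer label $j$ already used, delete $6r$ vertices meeting all but at most $\beta'h$ edges between $\Lambda_i$ and $\Lambda_j$. Delete the matched vertices as well. Only $O(1)\le t$ vertices are deleted and $G$ is a core, so at least $h/2-r^2D\beta'h=h/4$ edges could extend the matching. A fresh round \aas contains one of them.

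When the matching is complete, $D$ of its edges $v_1w_1,\dots,v_Dw_D$ have their inner ends $v_a$ in the same $\Lambda_i$. We call this $i$ a \emph{sender}. Use the same $rD$ rounds for all components. By Markov's inequality there are \aas at least $N/(2r)$ senders. Condition on such an outcome, and reveal the forest in a new round.

A \emph{target} of the sender $i$ is an index $j\ne i$ such that $\rho(v_a)\in Q_i$ and $\rho(w_a)\in Q_j$ for some $a$. By Lemma~\ref{lem:forest}, we may treat its $2D$ roots as independent, at a cost of $o(1)$. Examine its edges in turn, while fewer than $K$ targets are known. An edge with $w_a$ unlabelled gives a new target with probability at least $\beta(1-K\beta-o(1))\ge\beta^2$. An edge with $w_a$ labelled does so with probability at least $\beta^2$, unless the label is a known target, which happens at most $K$ times. So $i$ has at least $K$ targets with probability at least $0.9-o(1)$.

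Fix a vertex $z_j$ in each $Q_j$, and take one more round. Call a sender $i$ \emph{good} if:
\begin{itemize}
\item it has at least $K$ targets, and its $2D$ roots are distinct vertices of $U$;
\item any two of these roots lying in $Q_i$ satisfy the conclusion of Lemma~\ref{lem:paths}(i) in this round;
\item each $\rho(w_a)$ is connected in this round, within its pair $Q_j$, to $z_j$.
\end{itemize}
Each sender is good with probability at least $0.8$. By Markov's inequality, with probability at least $1/2$ there are at least $N/(4r)$ good senders. Draw one arc from each good sender to each of its targets, and represent it by a corresponding edge $v_aw_a$. There are at least $8rN$ arcs.

Split the indices at random into two classes, and swap the colors of each territory at random. Keep an arc if it goes from the first class to the second and its edge is properly colored. This has probability $1/8$, so some outcome keeps at least $rN$ arcs. They form a simple bipartite graph on $N$ vertices, which has a cycle of length at least $2r$.

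We lift this cycle to $G_p$. At an index $j$ of the second class, both incoming edges end at vertices connected to $z_j$ within the territory, so we can join their ends by a possibly trivial path there. At an index $i$ of the first class, the two outgoing edges start at vertices with distinct roots in $Q_i$. We follow the forest to these roots and join them by a path of variable length in $Q_i$. All resulting cycles are properly colored, and at least $r$ segments vary. Their lengths therefore include $3k/2-O(\log k)>k$ consecutive even integers.
\end{proof}

\subsection{Step 5: hosts without a long run}

In this step $G$ is a core, and the probability that $\cL(G_p)$ contains $k$ consecutive even integers is bounded away from $1$. Lemmas~\ref{lem:sparse} and~\ref{lem:link} give the following for large $k$.
\begin{enumerate}[(P1)]
\item For fixed $\eta>0$, every subgraph of average degree at least $\eta k$ contains a pair, with constants depending only on $\eta$.
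\item Every family of disjoint pairs has total width at most $(2+o(1))k$.
\end{enumerate}

\begin{proposition}\label{prop:bounded}
For every small fixed $\eta>0$, there is $H\subseteq G$ with $|H|\le20k/\eta$ and minimum degree at least $(1-6\eta)k$. If $G$ has average degree at least $(2-o(1))k$, we may also require $e(H)\ge(1-6\eta)k|H|$.
\end{proposition}

\begin{proof}
If $|G|\le20k/\eta$, just delete the exceptional vertices. Otherwise, use (P1) to remove pairs until the rest is $\eta k$-degenerate. By (P2), the removed set $U$ has at most $5k$ vertices. At least half of the vertices of $G\setminus U$ have degree at most $4\eta k$ in that graph. Choose $5k/\eta$ non-exceptional ones. Each has at least $(1-5\eta)k$ neighbors in $U$, so together with $U$ they span at least $(1-6\eta)k$ edges per vertex. Take a minimal nonempty subgraph with this property.
\end{proof}

Apply Observation~\ref{obs:reg} to $H$ with $\eps=\eta^2/10^4$. Let $\cR$ be the reduced graph and $\nu$ its matching number. The clusters have size $m\le\eta k$ and miss at most $\eta k$ vertices. A vertex in a cluster has all but at most $\eta k$ of its $H$-neighbors in adjacent clusters, so $\cR$ has minimum degree at least $\delta:=\lceil(1-7\eta)k/m\rceil$. Each edge of $\cR$ gives a pair of width at least $(2-\eta)m$.

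\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Otherwise, for some $\xi>0$ and along a subsequence, the probability of having $(1-\xi)k$ consecutive even lengths is bounded away from $1$. Pass to a core of average degree at least $(2-o(1))k$, and construct $\cR$ as above. Its average degree is at least $(2-O(\eta))k/m$, so the Erd\H{o}s--Gallai theorem gives $\nu m\ge(1-O(\eta))k$. By Lemma~\ref{lem:link} there are \aas $(1-O(\eta))k$ consecutive even lengths. For small $\eta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Replace $G$ by a core. In addition to (P1) and (P2), Lemma~\ref{lem:link} now gives:
\begin{enumerate}
\item[(P3)] Every family of disjoint pairs that includes a twisted pair has total width at most $(1+o(1))k$.
\end{enumerate}

\noindent\emph{A nearly complete subgraph.}
By (P2), $\nu\le\delta+s$ for some $s\ge0$ with $sm=O(\eta)k$. If a maximum matching of $\cR$ misses two vertices, then all their neighbors are matched, and together they send at most two edges to each matching edge. So either $\nu\ge\delta$ or $|\cR|\le2\nu+1$.

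Suppose that $\cR$ has a triangle. It gives a twisted pair and avoids at least $\nu-3$ matching edges, so (P3) yields $\nu m\le(1/2+O(\eta))k$. Then $\nu<\delta$, and hence $|H|\le(1+O(\eta))k$.

Suppose that $\cR$ is triangle-free. We claim that there are disjoint sets of clusters $\mathcal A,\mathcal B$ with $|\mathcal A|\le\delta+2s+1$ and $|\mathcal B|=\delta$, such that each member of $\mathcal B$ has at most $2s$ neighbors outside $\mathcal A$. If $|\cR|\le2\nu+1$, let $\mathcal B$ consist of $\delta$ neighbors of one vertex, and let $\mathcal A$ be its complement. Otherwise a maximum matching misses two vertices $u,v$. Each of $N(u),N(v)$ meets a matching edge at most once, and if both meet it, they do so in the same vertex. Therefore $\deg(u),\deg(v)\le\nu$ and $|N(u)\cap N(v)|\ge2\delta-\nu$, so $|N(u)\setminus N(v)|\le2s$. By switching one matching edge, the partner of any neighbor of $u$ can take the place of $u$. So we may take $\mathcal A=N(v)$ and let $\mathcal B$ consist of $\delta$ such partners. This proves the claim. It follows that every vertex of $\bigcup\mathcal B$ has at least $(1-O(\eta))k$ neighbors in $\bigcup\mathcal A$.

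Let $\eta\to0$ slowly, pass to a subsequence, and discard $o(k)$ vertices. We obtain $Q\subseteq G$ of minimum degree $(1-o(1))k$ which either has $(1+o(1))k$ vertices, or is bipartite with sides $A,B_0$ of equal size $(1+o(1))k$. For every fixed $\eps\le1/100$, in the first case a bisection of $Q$ gives a twisted $\eps$-pair of width $(1-O(\eps))k$. In the second case $Q$ is an $\eps$-pair of width $(2-O(\eps))k$.

Put $R=V(G)\setminus V(Q)$. Since $\eps$ is arbitrary, (P2) and (P3) leave no room for a further pair in $R$. So $G[R]$ is $o(k)$-degenerate by (P1). Passing to a subsequence, either $|R|=o(k)$, or $|R|=\Omega(k)$ and all but $o(|R|)$ vertices of $R$ have at least $(1-o(1))k$ neighbors in $Q$.

\smallskip\noindent\emph{The first case.}
If $|R|=\Omega(k)$, add $\alpha k$ of these vertices to $Q$, for a small constant $\alpha>0$, and bisect with all of them on one side. This gives a twisted pair of width $(1+\alpha-O(\eps))k$, contradicting (P3). So $|G|=(1+o(1))k$. Some vertex has degree at least $k$, so (I) holds.

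\smallskip\noindent\emph{The second case.}
Here we use the following fact.
\begin{quote}
$(*)$ Let $G'\subseteq G$ be bipartite, with classes extending $A$ and $B_0$. Suppose that in $G'$ every vertex outside $Q$ has at least $h/3$ neighbors, each of which lies in $Q$ or has at least $h/3$ neighbors in $Q$. Then $G$ has fewer than $h$ edges inside the classes of $G'$.
\end{quote}
Otherwise one round \aas contains an inside edge, and at most four more rounds extend it along $G'$ to a path with both ends in $Q$. Closing this path by Lemma~\ref{lem:paths}(i) gives all odd cycle lengths in $[12\log k,3k/2]$. Lemma~\ref{lem:paths}(iii) gives the even ones. So there is \aas a run of size $k$, a contradiction.

Suppose that $|R|=o(k)$. Put each non-exceptional vertex of $R$ opposite the side of $Q$ in which it has more neighbors. Then put each exceptional vertex of $R$ opposite the class containing more of its non-exceptional neighbors. By $(*)$, the resulting spanning bipartite graph has defect at most $(3t+2)h$, and its minimum degree is at least $h/3$. Each class contains a vertex of degree at least $k$, so both have size at least $k$. Thus (II) holds.

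Suppose that $|R|=\Omega(k)$. Place the vertices of $R$ having at least $(1-o(1))k$ neighbors in $Q$ by the same majority rule. By $(*)$, each has $(1-o(1))k$ neighbors in a single side of $Q$. By symmetry, this side is $A$ for $\Omega(k)$ of them.

Let $B\supseteq B_0$ be the set of vertices outside $A$ with at least $k/2$ neighbors in $A$. By $(*)$, it spans fewer than $h$ edges. Let $E_0$ be the set of exceptional vertices with fewer than $h$ neighbors in $B$. Only $O(th)=o(k)$ vertices of $B$ have degree below $k$ or a neighbor in $B\cup E_0$. So, for some constant $0<\alpha\le1/800$, there is a set $V_2\subseteq B$ of $(1+8\alpha)k$ vertices, each having degree at least $k$, no neighbor in $B\cup E_0$, and $(1-o(1))k$ neighbors in $A$.

Let $V_1$ be the set of vertices with at least $(1+\alpha)k$ neighbors in $V_2$. It avoids $B$ and contains all but $o(k)$ vertices of $A$. If $|V_1|>k$, shrink it to size $k$ while keeping this property. Put $j=k-|V_1|=o(k)$. If $j=0$, then (III) holds with $S=\emptyset$.

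Otherwise let $A'=V(G)\setminus(B\cup V_1\cup E_0)$. Every vertex of $V_2$ has at least $j$ neighbors in $A'$, so
\[
j(1+8\alpha)k\le e(V_2,A')\le(1+\alpha)k|A'|,
\]
and $|A'|\ge(1+2\alpha)j$. Vertices of $A'\cap A$ have at least $k/3$ neighbors in $B$, and exceptional vertices of $A'$ have at least $h$. Any other vertex of $A'$ has fewer than $k/2$ neighbors in $A$, and $o(k)$ in $(V_1\setminus A)\cup E_0$. As $A'\setminus A\subseteq R$, all but $o(|A'|)$ of these vertices have at most $k/10$ neighbors in $A'\setminus A$, and hence at least $k/3$ in $B$. So we can choose $S\subseteq A'$ as in (III).
\end{proof}

\subsection{Step 6: nearly complete hosts}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
In case (III), first expose $G_p$ between $S$ and $B$. Take the vertices of $S$ in turn, starting with those having fewer than $k/3$ host neighbors in $B$. Each finds two unused random neighbors with probability $1-o(1)$. So \aas we get at least $(1+\alpha/2)j$ disjoint \emph{cherries}: two-edge paths with center in $S$ and leaves in $B$. Fix them, remove their leaves from $V_2$, and let $H$ be the bipartite graph between $V_1$ and $V_2$. Its edges are untested, and the vertices of $V_1$ have degree at least $k$. In this case we regard no vertex as exceptional.

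In cases (I) and (II) there are no cherries, and in case (I) we view $V_1=V(H)$ as the only class. In all cases each class has between $(1-o(1))k$ and $1.01k$ vertices. The graph $H$ misses $o(k^2)$ edges of the complete, or complete bipartite, graph on its classes, and non-exceptional vertices have degree at least $(1-o(1))k$. In the bipartite cases we consider only even lengths.

\smallskip\noindent\emph{Short and medium cycles.}
Restrict each class to the same even size $n=(1-o(1))k$, so that every vertex misses only $o(k)$ possible neighbors. Lemma~\ref{lem:paths}(iii) with $\eps=10^{-4}$ gives all lengths from $12\log k$ to $0.99k$ in case (I), and to $1.98k$ otherwise.

For $3\le\ell\le12\log k$, the expected number of $\ell$-cycles in this subgraph is $\mu\ge((1-o(1))np)^\ell/(2\ell)$. Fix an $\ell$-cycle $C$. Another $\ell$-cycle $C'$ sharing edges with $C$ does so in $s\ge1$ disjoint paths, with $f$ edges in all, say. There are at most $\ell^{2s}$ choices for these paths, $(2\ell)^s$ for their positions and directions on $C'$, and $n^{\ell-f-s}$ for the other vertices. Hence
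\[
\sum_{C'}p^{|E(C')\setminus E(C)|}\le(np)^\ell\sum_{s\ge1}(2\ell^3/n)^s\le4\ell^3(np)^\ell/n=:\Delta .
\]
By Chebyshev's inequality, the probability of having no $\ell$-cycle is at most $(1+\Delta)/\mu\le2\ell(c/2)^{-\ell}+k^{-1+o(1)}$. The sum over $\ell$ is $o(1)$.

\smallskip\noindent\emph{Vertices of low degree.}
For the long cycles we use a deletion process in the spirit of~\cite{BFF,Fri86}. Fix a set $Y_0$ with $0.98k$ vertices in each class, and put $D=c/1000$ and $\zeta=10^{-6}$. Write $H_p=H_{p_1}\cup H_{p_2}$ with independent parts, where $p_1=0.99p$ and $p_2\ge p/100$. Let $L$ consist of the exceptional vertices and the vertices with fewer than $D$ neighbors in $Y_0$ in $H_{p_1}$.

Let $F$ consist of $H_{p_1}$ and the edges of $H_{p_2}$ meeting $L$. Let $F^+$ be $F$ together with the edges of $G_p$ between the leaves and $V_1$. The edges of $(H\setminus L)_{p_2}$ stay untested. Let $W_0$ be the set of vertices of $L$ within distance $4$ in $F$ of another vertex of $L$. We claim that a.a.s.:
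\begin{enumerate}[(Q1)]
\item every set of $s\le\zeta k$ vertices spans at most $Ds/100$ edges of $F^+$;
\item any two disjoint sets of $\zeta k/5$ vertices of $H$, in opposite classes if there are two classes, are joined in $F$;
\item $|L|=o(k)$ and $|W_0|\le ke^{-3c/2}$.
\end{enumerate}
By~\eqref{eq:ch}, (Q1) fails with probability at most
\[
\sum_{1\le s\le\zeta k}\left[\frac{3ek}{s}\left(\frac{5\cdot10^4es}{k}\right)^{D/100}\right]^s=o(1),
\]
since the bracket tends to $0$ uniformly. Property (Q2) fails with probability at most $4^{3k}e^{-\Omega(ck)}$.

For (Q3), the degree of a non-exceptional vertex into $Y_0$ in $H_{p_1}$ has mean at least $0.95c$, even if we ignore boundedly many of its edges. By~\eqref{eq:ch}, it is below $D$ with probability at most $e^{-0.9c}$. Thus \aas $|L|=o(k)$. The expected number of paths of length at most $4$ in $H_p$ between two non-exceptional vertices of $L$ is $O(kc^4e^{-1.8c})$. The expected number of such paths between vertices of $L$ with an exceptional end is $O(tc^4e^{-0.9c}+t^2c^4/k)=o(1)$. Markov's inequality gives (Q3).

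Start with $W=W_0$. Repeatedly add to $W$ either a vertex outside $L$ with at least $D/2$ neighbors in $W$, or a vertex of $L$ with a neighbor in $W$; here neighbors are taken in $F$. A vertex of $L\setminus W_0$ has no neighbor in $L$, and no vertex has two neighbors in $L\setminus W_0$. So at every stage at least half of the additions are of the first kind. If $|W|$ reached $2|W_0|>0$, then $W$ would span at least $D|W|/8$ edges, contrary to (Q1). Thus the process stops with $|W|\le2|W_0|=o(\lambda)$.

Obtain $V'$ from $V(H)$ by deleting $W$ and the vertices of degree at most one in $H_p$. The latter lie in $L$, so $V'$ is determined by tested edges. Give each vertex of $L\cap V'$ two of its $F$-neighbors as \emph{escorts}. All escorts are distinct and lie in $V'\setminus L$. Obtain $Y$ from $Y_0$ by deleting $W$, $L$ and the escorts, which removes $o(k)$ vertices. A vertex of $V'\setminus L$ is within distance two of at most one vertex of $L\setminus W_0$. It therefore has at least $D/2-3\ge D/3$ neighbors in $Y$.

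Each leaf has at least $k/4$ host neighbors in $Y$, and its edges are independent of $Y$. So it has at least $D$ neighbors in $Y$ in $F^+$ with probability $1-o(1)$. A.a.s.\ we can therefore choose $j$ cherries in which both leaves have this property. Add them to $V'$ and to $F^+$, with centers in the first class and leaves in the second, and let the leaves be the escorts of their center.

Call the centers and the vertices of $L\cap V'$ \emph{special}. Each special vertex has two private non-special escorts outside $Y$. Every other vertex of $V'$ has at least $D/3$ neighbors in $Y$.

\smallskip\noindent\emph{Long cycles.}
Fix $T\subseteq V'$ containing $Y$ and all escorts, with equally many vertices in each class. We show that $G_p[T]$ is Hamiltonian with conditional probability $1-o(1/k)$.

First, in $F^+[T]$,
\begin{equation}\label{eq:exp}
|N(Z)|\ge2|Z|\qquad\text{whenever }|Z|\le\zeta k/4 .
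\end{equation}
Indeed, split $Z$ into its special part $Z_1$ and the rest $Z_2$. At least $3|Z_2|$ vertices of $Y$ have a neighbor in $Z_2$. Otherwise fewer than $4|Z_2|$ vertices would span at least $D|Z_2|/6$ edges, contrary to (Q1). Adding the escorts of $Z_1$, we get $2|Z_1|+3|Z_2|$ non-special vertices with a neighbor in $Z$, of which at most $|Z_2|$ lie in $Z$.

By~\eqref{eq:exp}, each component of $F^+[T]$ has at least $\zeta k/4$ vertices in each class. The cherries have only $o(k)$ vertices, so (Q2) shows that $F^+[T]$ is connected. In the bipartite cases it also has a perfect matching. For if $Z$ violated Hall's condition in one class, its non-neighbors would violate it in the other. Both sets would be larger than $\zeta k/4$ by~\eqref{eq:exp}, contradicting (Q2).

Define \emph{cells} to be single vertices in case (I), and the edges of a fixed perfect matching otherwise; compare~\cite{Fri85}. Consider a non-Hamiltonian graph obtained by adding edges of $H[T]$ to $F^+[T]$. Let $P$ be a longest path in it whose vertex set is a union of cells. No end of a path spanning $V(P)$ has a neighbor outside $P$, since we could append the cell of that neighbor. Two applications of Lemma~\ref{lem:posa} and~\eqref{eq:exp} give at least $\zeta^2k^2/32$ pairs of vertices which are the ends of such a path. In the bipartite cases $|P|$ is even, so the ends lie in opposite classes. Thus $\Omega(k^2)$ of these pairs are edges of $H\setminus L$. Adding one of them creates a cycle on $V(P)$. Either this cycle is Hamiltonian, or connectivity lets us open it and append a further cell.

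Split $(H\setminus L)_{p_2}$ into $3k$ rounds of probability $p_2/(3k)$. As long as the graph is not Hamiltonian, each round supplies such an edge with conditional probability $1-e^{-\Omega(c)}$. At most $|T|\le2.1k$ successes are needed, so we fail with probability at most $2^{3k}e^{-\Omega(ck)}=o(1/k)$.

Take one set $T$ of each possible size and apply a union bound. Since $Y$ and the escorts have fewer than $0.99k$ vertices per class, this range meets that of the medium cycles. Hence \aas $G_p$ has all cycle lengths from $3$ to $|V'|$ in case (I). In the other cases it has all even lengths from $4$ to twice the size of the smaller class of $V'$.

\smallskip\noindent\emph{Counting the losses.}
Fix sets $U_1,U_2$ as follows. In case (I), let $U_1\subseteq V_1$ have size $k+1$ and let $U_2=\emptyset$. In case (II), let $U_i\subseteq V_i$ have size $k$. In case (III), let $U_1=V_1$ and $U_2=\emptyset$. Let $X_i$ count the vertices of $U_i$ of degree at most one in $H_p$, and put $X=\max\{X_1,X_2\}+|W|$. In case (III), the $j$ centers bring the first class of $V'$ to at least $k-X$ vertices, and the second class has more than $k$. So in all cases $\cL(G_p)$ \aas contains the asserted set.

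It remains to estimate $X_1$ and $X_2$. The expected number of exceptional vertices of degree at most one is $O(t\sqrt c\,e^{-\sqrt c/3})=o(1)$. A vertex of host degree $k-x$, where $1\le x<h$, has degree at most one with probability $O(ce^{-c}e^{px})$. By convexity $e^{px}\le1+(x/h)e^{\sqrt c}$, and the values of $x$ in $U_1\cup U_2$ sum to $O(th)$. So these vertices contribute $O(ce^{-c}(th+te^{\sqrt c}))=o(\lambda)$ in expectation.

Each nonempty $U_i$ has $(1+o(1))k$ vertices of host degree at least $k$. For each such $v$, designate $k$ incident edges, and let $\mathcal E_v$ be the event that at most one of them is present. Any fixed number $s$ of these events share boundedly many edges. Conditioning on the shared edges being absent, which has probability $1-o(1)$, makes the events independent and can only make their intersection more likely. Their joint probability is therefore $(1+o(1))(ce^{-c})^s$.

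If $\lambda\to\lambda_0$, the method of moments shows that the numbers of events $\mathcal E_v$ occurring in the nonempty sets $U_i$ converge to independent $\Po(\lambda_0)$ variables. If $\lambda\to\infty$, these numbers are \aas $(1+o(1))\lambda$ by Chebyshev's inequality. Since \aas $|W|=o(\lambda)$, the lemma follows.
\end{proof}

For $G=K_{k,k}$, the last paragraph describes exactly the numbers $X_1,X_2$ of vertices of degree at most one in the two classes. No cycle is longer than $2(k-\max\{X_1,X_2\})$. This proves the sharpness statement of Theorem~\ref{thm:range}.

\section{Concluding remarks and open questions}\label{sec:end}

The logarithmic factor in $p$ is needed only for hosts containing a nearly complete or nearly complete bipartite subgraph. Suppose that, for a fixed $\eta>0$, any two sets $A,B$ of $k$ vertices have at most $(1-\eta)k^2$ adjacent pairs in $A\times B$. Then none of the configurations of Lemma~\ref{lem:structure} occurs, and minimum degree $k$ gives a run of size $k$ \aas as soon as $pk\to\infty$.

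Our arguments require $pk\to\infty$. For $p=c/k$ with $c>1$ fixed, we do not know whether $K_{k+1}$ asymptotically minimizes $\run(G_p)$ among hosts of minimum degree $k$. Theorem~\ref{thm:avg} is only asymptotic, and it would be interesting to determine the exact average degree that forces $k$ consecutive even cycle lengths at the Hamiltonicity threshold of $K_{2k+2}$.

\end{document}
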